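# A short, self-contained completeness proof for superposition with delayed unification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhayat, Schoisswohl and Rawson proved that superposition remains statically and dynamically refutationally complete when unification steps become inferences. We prove both statements from first principles, with the same selection functions, ordering restrictions and redundancy criterion. The model is obtained by editing the function table of the term algebra one entry at a time, so no rewriting theory is needed. One short lemma lifts all seven rules, and one least-counterexample argument gives both forms of completeness.

## 1. Previous work and what is new

The theorem is due to Bhayat, Schoisswohl and Rawson [1, Theorems 1 and 2]. Theirs is the only earlier proof I know. It establishes three lemmas, one of them a rule-by-rule lifting, and imports:

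- the completeness of ground superposition, which Bachmair and Ganzinger [2] prove by constructing a convergent rewrite system;
- the redundancy of superposition at or below variables [2];
- Theorems 14, 16 and 17 of the saturation framework of Waldmann, Tourret, Robillard and Blanchette [4], for lifting, subsumption and dynamic completeness;
- the agreement of Herbrand and Tarski entailment on refutations.

The new proof, in Section 3, imports none of these. It consists of two lemmas and one proposition, and rests on three simplifications.

1. **The model is a function table.** Every table is an interpretation, so there is no confluence or congruence property to prove. Productive clauses need no irreducibility condition.
2. **Lifting is done once.** Only two facts about a unification step matter: it is possible whenever a unifier $\theta$ exists, and its substitution $\sigma$ satisfies $\sigma\theta=\theta$. The constraint literals never enter the completeness argument.
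3. **Redundant ground clauses are discarded at the start.** Choosing one parent for each remaining ground clause then handles selection, subsumption and deletion together.

Productive clauses, reduction of counterexamples and the argument for variable positions are ideas of Bachmair and Ganzinger [2, 3]. The closest precedent I know for the table is Peltier's formalisation [5], which defines normal forms by recursion on terms. Asking for saturation only over nonredundant premises is also classical; see [3, 4].

Section 2 restates the definitions. Section 4, which the completeness proof does not use, checks the axioms of a redundancy criterion.

## 2. Definitions and statement

### Clauses and orderings

We work in many-sorted first-order logic with equality. As usual, every sort has a ground term. Literals are unordered equations $s\approx t$ or disequations $s\not\approx t$, and $s\mathrel{\dot\approx}t$ stands for either. Clauses are finite multisets of literals, and $\bot$ is the empty clause. We write $G(N)$ for the set of ground instances of a clause set $N$. The letters $c,d$ denote ground clauses.

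A model of $G(N)$ yields a model of $N$: restrict it to the values of ground terms, so that every valuation comes from a ground substitution.

As in [1], the ordering $\succ$ is stable under substitution. On ground terms it is total, well-founded and compatible with contexts, and it has the subterm property. Literals are compared as the multisets $\{s,t\}$ for $s\approx t$ and $\{s,s,t,t\}$ for $s\not\approx t$. Clauses are compared as multisets of literals. These extensions are stable under substitution, and they well-order ground literals and ground clauses.

A selection function $\mathit{sel}$ selects some negative literals in each clause. A literal $L$ of $C$ is *$\sigma$-eligible* if it is selected, or if nothing is selected in $C$ and $L\sigma$ is maximal in $C\sigma$. For *strictly* $\sigma$-eligible, replace maximal by strictly maximal. We omit $\sigma$ when it is the identity.

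### The calculus

The seven rules of [1] come from three schemes. An application of a scheme has a *pair* $(u,u')$ of terms of the same sort, a *body* $E$, and a side condition $\Phi(\sigma)$. Premises are renamed apart and keep their selected literals. The last premise is the *main* premise.

**Superposition.** The premises are $D=D'\vee u'\approx r$ and $C=C'\vee s[u]\mathrel{\dot\approx}t$, where $u$ is not a variable. The body is $C'\vee D'\vee s[r]\mathrel{\dot\approx}t$. The condition $\Phi(\sigma)$ says:

- $u'\approx r$ is strictly $\sigma$-eligible in $D$;
- $s[u]\mathrel{\dot\approx}t$ is $\sigma$-eligible in $C$, strictly if it is positive;
- $u'\sigma\not\preceq r\sigma$, $\;s[u]\sigma\not\preceq t\sigma$ and $C\sigma\not\preceq D\sigma$.

**Factoring.** The premise is $C'\vee u'\approx t'\vee u\approx t$, and the body is $C'\vee t\not\approx t'\vee u\approx t$. The condition says that $u\approx t$ is $\sigma$-eligible, $u\sigma\not\preceq t\sigma$ and $u'\sigma\not\preceq t'\sigma$.

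**Resolution.** The premise is $C'\vee u\not\approx u'$, and the body is $C'$. The condition says that $u\not\approx u'$ is $\sigma$-eligible.

One *unification step* on the pair gives a substitution $\sigma$ and a clause $K$ of constraints.

- **(a)** If $u$ or $u'$ is a variable, or if the scheme is resolution and $u=u'$, then $K$ is empty and $\sigma$ is the most general unifier, provided it exists. Thus $\sigma$ is the identity, or $\sigma=\{x\mapsto w\}$ with $\{x,w\}=\{u,u'\}$.
- **(b)** Otherwise, if $u=f(u_1,\dots,u_n)$ and $u'=f(u'_1,\dots,u'_n)$, then $\sigma$ is the identity and $K=\bigvee_i u_i\not\approx u'_i$.

If the step is possible and $\Phi(\sigma)$ holds, we have an *inference* with conclusion $E\sigma\vee K$. Case (a) gives the rules VSup, VEqFact, Bind and ReflDel of [1]. Case (b) gives Sup, EqFact and Decompose.

### Redundancy

A selection function $\mathit{gsel}$ on ground clauses is *admissible* if each ground clause inherits its selected literals from the $\mathit{sel}$-selection of some clause of which it is an instance.

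A *ground inference* for $\mathit{gsel}$ is an application of a scheme to ground clauses in which $u=u'$ and $\Phi(\mathrm{id})$ holds under $\mathit{gsel}$. Its conclusion is the body. Its main premise is its largest premise.

A *ground instance* of an inference is a ground inference, for some admissible $\mathit{gsel}$, obtained by applying a unifier $\theta$ of the pair to the premises and to $E\sigma$. It acts on the corresponding literals and position. The constraints $K$ are ignored.

Redundancy with respect to a clause set $N$ is defined as follows.

- A ground clause is *ground-redundant* if it follows from finitely many smaller clauses of $G(N)$.
- A ground inference is *ground-redundant* if one of its premises is, or if its conclusion follows from finitely many clauses of $G(N)$ smaller than its main premise.
- $C\in\mathit{Red}_C(N)$ if each ground instance of $C$ is ground-redundant or is an instance of a clause of $N$ that strictly subsumes $C$.
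- An inference belongs to $\mathit{Red}_I(N)$ if all its ground instances are ground-redundant.

Both $\mathit{Red}_C$ and $\mathit{Red}_I$ are clearly monotone in $N$.

A set $N$ is *saturated* if every inference with premises in $N$ belongs to $\mathit{Red}_I(N)$. Following [4], a *derivation* is a finite or infinite sequence $N_0,N_1,\dots$ of clause sets with $N_i\setminus N_{i+1}\subseteq\mathit{Red}_C(N_{i+1})$. It is *fair* if every inference with premises in $N_\infty=\bigcup_i\bigcap_{j\ge i}N_j$ belongs to some $\mathit{Red}_I(N_i)$.

> **Theorem.**
> 1. *Static completeness.* A saturated set $N$ is unsatisfiable if and only if $\bot\in N$.
> 2. *Dynamic completeness.* In every fair derivation with $N_0$ unsatisfiable, some $N_i$ contains $\bot$.

Definition 1 of [1] can also be read as admitting every ground inference that merely has the right premises and conclusion. Admitting more instances makes fewer inferences redundant, so the theorem above implies the theorem for that reading.

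## 3. The proof

### 3.1 A model from a function table

**Lemma 1.** *Let $H$ be a set of nonempty ground clauses, with any selection function. There is an interpretation in which every false clause of $H$ is the main premise of a ground inference with premises in $H$ and a false conclusion.*

*Proof.* A *table* is a sort-preserving map $T$ from ground terms to ground terms with $T(w)\preceq w$ for all $w$. It defines an interpretation whose elements are the ground terms: the symbol $f$ sends $a_1,\dots,a_n$ to $T(f(a_1,\dots,a_n))$. The value of a ground term is therefore given by

$$\operatorname{val}(f(t_1,\dots,t_n))=T\bigl(f(\operatorname{val}(t_1),\dots,\operatorname{val}(t_n))\bigr).$$

Structural induction, using compatibility with contexts and the subterm property, shows:

$$\operatorname{val}(t)\preceq t,\quad\text{and }\operatorname{val}(t)\text{ depends only on the entries }T(w)\text{ with }w\preceq t.\tag{$*$}$$

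**Construction.** We fill in the table by recursion along $\prec$. Suppose the entries below $l$ are fixed. Call a clause $d=d'\vee l\approx r$ of $H$ a *candidate for $l$* if

- $l\succ r$ and $l\approx r$ is eligible in $d$, and
- setting $T(l)=\operatorname{val}(r)$ makes $l\approx r$ true and $d'$ false.

If there is a candidate, call the least one the *producer* of $l$, and set $T(l)=\operatorname{val}(r)$ for its $r$. Otherwise set $T(l)=l$.

This is well defined by $(*)$. The value $\operatorname{val}(r)\preceq r\prec l$ is already fixed. An eligible positive literal is maximal, so all terms of $d$ are $\preceq l$, and entries above $l$ do not affect its literals.

In particular, in the finished interpretation a producer has $l\approx r$ true and $d'$ false. So $l\approx r$ does not occur in $d'$, and it is strictly eligible.

**Verification.** Let $c\in H$ be false. Write $c=c'\vee L$, where $L=(s\mathrel{\dot\approx}t)$ is eligible and $s\succeq t$.

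*Case 1: $s=t$.* Since $L$ is false, it is negative. Resolution gives the false clause $c'$.

*Case 2: $s\succ t$, $L$ is positive, and $c'=c''\vee s\approx t'$ with $\operatorname{val}(t')=\operatorname{val}(t)$.* Since $L$ is maximal, $t'\preceq t\prec s$. Factoring gives the false clause $c''\vee t\not\approx t'\vee s\approx t$.

*Case 3: neither of the above.* Then $s\succ t$. If $L$ is positive it is strictly eligible, since a second copy would put us in Case 2.

It suffices to find a subterm $l$ of $s$ whose producer $d=d'\vee l\approx r$ is smaller than $c$. Superposition then gives $c'\vee d'\vee s[r]\mathrel{\dot\approx}t$, which is false because $\operatorname{val}(l)=\operatorname{val}(r)$.

If a proper subterm of $s$ has a producer $d$, then all terms of $d$ are smaller than $s$, so $d\prec c$ and we are done. Otherwise $T$ fixes every proper subterm of $s$. Each of them is then its own value, so $\operatorname{val}(s)=T(s)$, whatever entry is placed at $s$.

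- *Suppose $L$ is negative.* Since $L$ is false, $T(s)=\operatorname{val}(t)\preceq t\prec s$. Hence $s$ has a producer $d$. Its largest literal $s\approx r$ is smaller than $s\not\approx t$, so $d\prec c$.
- *Suppose $L$ is positive.* Since $L$ is maximal and Case 2 fails, each literal of $c'$ either has both sides below $s$, or is $s\approx t'$ with $t'\prec s$ and $\operatorname{val}(t')\ne\operatorname{val}(t)$. By $(*)$, setting $T(s)=\operatorname{val}(t)$ would therefore make $L$ true and $c'$ false. So $c$ is a candidate for $s$, and $s$ has a producer $d\preceq c$. Since $d$ is true and $c$ is false, $d\prec c$. ∎

### 3.2 Lifting

**Lemma 2.** *Consider an application of a scheme and a substitution $\theta$ such that $u\theta=u'\theta$ and $\Phi(\theta)$ holds. Then the application yields an inference, and its substitution satisfies $\sigma\theta=\theta$.*

*Proof.* The pair is unifiable, so step (a) or (b) is possible. Either $\sigma$ is the identity, or $\sigma=\{x\mapsto w\}$ with $x\theta=w\theta$. In both cases $\sigma\theta=\theta$.

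Selection does not depend on the substitution, and every ordering requirement in $\Phi(\sigma)$ has the form $X\sigma\not\prec Y\sigma$ or $X\sigma\not\preceq Y\sigma$. If one of these failed for $\sigma$, then by stability it would fail for $\sigma\theta=\theta$. So $\Phi(\sigma)$ holds. ∎

### 3.3 The least counterexample

For a clause set $N$, let $H(N)$ be the set of clauses of $G(N)$ that are not ground-redundant. A *parent* of $c\in H(N)$ is a clause of $N$ that has $c$ as an instance and is not strictly subsumed by another such clause.

Parents exist, because strict subsumption is a strict order and $c$ is an instance of only finitely many clauses up to renaming. A parent of $c$ is not in $\mathit{Red}_C(N)$, as its instance $c$ shows.

**Proposition 3.** *Suppose $\bot\notin N$ and every inference with premises in $N\setminus\mathit{Red}_C(N)$ belongs to $\mathit{Red}_I(N)$. Then $N$ is satisfiable.*

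*Proof.* For each $c\in H(N)$, fix a parent and a substitution mapping it to $c$, and let $c$ inherit that parent's selection. Use $\mathit{sel}$ itself on all other ground clauses. This selection is admissible.

Take the interpretation that Lemma 1 gives for $H(N)$. We show that it satisfies $G(N)$. Suppose not, and let $c$ be the least false clause of $G(N)$. Then

$$\text{every consequence of clauses of }G(N)\text{ smaller than }c\text{ is true.}\tag{$**$}$$

In particular $c\in H(N)$. By Lemma 1, there is a ground inference $\gamma$ with main premise $c$, all premises in $H(N)$, and a false conclusion. By $(**)$ and the definition of $H(N)$, the inference $\gamma$ is not ground-redundant.

Rename the parents of its premises apart, and combine their substitutions into one substitution $\theta$. Let $C$ be the parent of $c$.

If $\gamma$ is a superposition replacing $l$ by $r$, its position is not at or below a variable $x$ of $C$. Otherwise, let $\theta'$ be $\theta$ with that occurrence of $l$ in $x\theta$ replaced by $r$. The side premise supplied in Lemma 1 is a producer, so $l\succ r$ and $\operatorname{val}(l)=\operatorname{val}(r)$. Then $C\theta'$ would be a false clause of $G(N)$ smaller than $c$.

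Thus, for each of the three schemes, $\gamma$ is the image under $\theta$ of an application of that scheme to the parents. The substitution $\theta$ unifies its pair. Since selection is inherited, $\Phi(\theta)$ is exactly the side condition of $\gamma$.

By Lemma 2 this application yields an inference with $E\sigma\theta=E\theta$, so $\gamma$ is one of its ground instances. The inference is therefore not in $\mathit{Red}_I(N)$. But its premises are parents, so they lie in $N\setminus\mathit{Red}_C(N)$. This contradicts the hypothesis. ∎

**Proof of the Theorem.** (1) A set containing $\bot$ is unsatisfiable. A saturated set without $\bot$ is satisfiable by Proposition 3.

(2) Put $N=\bigcup_iN_i$. By monotonicity, a clause of $N\setminus\mathit{Red}_C(N)$ is never deleted, so it lies in $N_\infty$. By fairness, every inference from such clauses lies in some $\mathit{Red}_I(N_i)\subseteq\mathit{Red}_I(N)$. Since $N\supseteq N_0$ is unsatisfiable, Proposition 3 gives $\bot\in N$. ∎

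## 4. Complement: the redundancy axioms

The development in [1] also shows that $(\mathit{Red}_I,\mathit{Red}_C)$ is a redundancy criterion in the sense of [4]. This guarantees, for instance, that a prover can achieve fairness by adding conclusions. We did not need it above, but it is quickly checked. Besides monotonicity, the axioms are the following.

**Proposition 4.**

1. *If $N$ is unsatisfiable, so is $N\setminus\mathit{Red}_C(N)$.*
2. *If $M\subseteq\mathit{Red}_C(N)$, then $\mathit{Red}_C(N)\subseteq\mathit{Red}_C(N\setminus M)$ and $\mathit{Red}_I(N)\subseteq\mathit{Red}_I(N\setminus M)$.*
3. *An inference whose conclusion lies in $N$ belongs to $\mathit{Red}_I(N)$.*

*Proof.* By well-founded induction, each $c\in G(N)$ follows from finitely many clauses of $H(N)$ that are $\preceq c$. If $M\subseteq\mathit{Red}_C(N)$, then $M$ contains no parent, so $H(N)\subseteq G(N\setminus M)$. This proves (1). It also shows that removing $M$ preserves ground-redundancy of clauses and of inferences.

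To finish (2), let $c$ be a ground instance of $C\in\mathit{Red}_C(N)$ that is not ground-redundant. Some clause of $N$ with instance $c$ strictly subsumes $C$. Descending along strict subsumption, we can take that clause to be a parent of $c$. It then lies in $N\setminus M$.

For (3), take a ground instance with substitution $\theta$, main premise $c$ and conclusion $e$. Then $e\vee K\theta\in G(N)$. Each literal of $K\theta$ is $w\not\approx w$ for a proper subterm $w$ of $u\theta$, so $e\vee K\theta$ entails $e$. It remains to show $e\vee K\theta\prec c$.

This clause arises from $c$ by replacing one literal $L$, which contains $u\theta$, by new literals. Those of $K\theta$ are smaller than $L$. We check the others, writing the ground inference in the notation of its scheme.

- In resolution there are no others.
- In factoring, $L$ is $u\approx t'$, and $t\not\approx t'$ is smaller because $t,t'\prec u$.
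- In superposition, $s[r]\mathrel{\dot\approx}t$ is smaller than $L$ because $r\prec u$. The remaining new literals come from the side premise $d$ and are smaller than $u\approx r$. Finally, $(u\approx r)\preceq L$. For negative $L$ this follows from $s[u]\succeq u\succ r$. For positive $L$ it follows from $d\prec c$, since the two literals are the largest in their clauses. ∎

**Remark.** The proof of the Theorem applies unchanged to any unification step that is possible on every unifiable pair and satisfies $\sigma\theta=\theta$ for every unifier $\theta$. Proposition 4 needs in addition that, for grounding unifiers $\theta$, the clause $K\theta$ consists of literals $w\not\approx w$ with $w\prec u\theta$. So one may run further steps of the unification algorithm before adding constraints, or discard pairs known not to be unifiable. Taking $\sigma$ to be an idempotent most general unifier and $K$ empty gives ordinary superposition, with the above form of factoring.
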